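# Geometric splitting by largest-first packing: a short proof of Li's coupling theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** C. T. Li proved that if a discrete distribution $q$ is majorized by $p$, then $p$ is the law of a function of a sample from $q\times\mathrm{Geom}(1/2)$. Consequently, any family of distributions has a coupling within 2 bits of its majorization lower bound. We give a proof of a few lines: take the atoms of $q\times\mathrm{Geom}(1/2)$, largest first, and put each one wherever it fits. The proof uses no lemmas and treats finite and infinite supports alike. The same count shows that the ordinary greedy coupling satisfies Li's sharper bound for $m$ distributions. A separate short argument recovers Li's running time.

## 1. Statements and previous work

### Notation

A distribution is a probability mass function on a countable set. We list its atoms as $p_1\ge p_2\ge\cdots$, padded with zeros. Capital letters denote partial sums: $P_k=p_1+\dots+p_k$.

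- **Majorization.** We write $q\preceq p$ if $Q_k\le P_k$ for all $k$.
- **Aggregation.** We write $w\sqsubseteq p$ if $f(Z)\sim p$ for $Z\sim w$ and some function $f$. Equivalently, the atoms of $w$ can be placed, uncut, in bins of capacities $p_1,p_2,\dots$ so that every bin is filled exactly.

Let $q\times r$ be the product distribution, and put
$$\mathrm{Geom}=(2^{-1},2^{-2},\dots),\qquad \mathrm{Geom}_m=(2^{-1},\dots,2^{-(m-1)},\,2^{-(m-1)}),$$
with $\mathrm{Geom}_1=(1)$. Their Shannon entropies are $2$ and $2-2^{2-m}$ bits.

The *meet* $q=\bigwedge S$ of a nonempty family $S$ is defined by $Q_k=\inf_{p\in S}P_k$, provided this tends to 1. That condition always holds for finite $S$. An infimum of concave sequences is concave, so $q$ is nonincreasing.

For $\alpha\in[0,\infty]$, let $H_\alpha$ be the Rényi entropy. The minimum entropy of a coupling of $S$ is
$$H^*_\alpha(S)=\inf\{H_\alpha(w): w\sqsubseteq p\text{ for all }p\in S\}.$$

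We use two standard facts, and only to deduce entropy bounds: $H_\alpha(q\times r)=H_\alpha(q)+H_\alpha(r)$, and $q\preceq p$ implies $H_\alpha(q)\ge H_\alpha(p)$ (Schur concavity [9]).

### Li's results

The main theorem of [1] is the following.

**Theorem 1** ([1, Theorem 8]). *If $q\preceq p$, then $q\times\mathrm{Geom}\sqsubseteq p$. The supports may be infinite.*

**Corollary 2** ([1, Corollary 9]). *Let $S$ be any family, possibly uncountable, whose meet $q$ exists. Then $q\times\mathrm{Geom}\sqsubseteq p$ for all $p\in S$, and for all $\alpha\in[0,\infty]$,*
$$H_\alpha(q)\le H^*_\alpha(S)\le H_\alpha(q)+H_\alpha(\mathrm{Geom}).$$

Li also proves a refinement for finite families.

**Theorem 3** ([1, Theorem 11]). *Let $S$ consist of $m$ distributions on $n$ points, and let $q=\bigwedge S$.*

*(a) There is a distribution $g$ with at most $m(n-1)+1$ atoms such that $g\sqsubseteq p$ for all $p\in S$ and $q\times\mathrm{Geom}_m\preceq g$. Hence $H^*_\alpha(S)\le H_\alpha(q)+H_\alpha(\mathrm{Geom}_m)$.*

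*(b) Such a $g$ and its aggregation maps can be computed with $O(m^2n+mn\log n)$ arithmetic operations and comparisons.*

### Previous proofs

Li's proof of Theorem 1 has four stages:

1. A "majorized alias" lemma, related to Walker's alias method [10] and to the algorithm of Cicalese, Gargano and Vaccaro [2], transports a finite $q$ to $p$, sending each atom to at most two places.
2. Binary expansions realize these two-way splits.
3. Truncating both distributions reduces infinite supports to finite ones.
4. A diagonal argument shows that aggregation survives the passage to the limit.

I know of no other proof of Theorem 1. The alias lemma is still the tool used in the recent work of Li, Chen and Asoodeh [8].

Later work improved the entropy bounds by analysing the greedy coupling of Kocaoglu, Dimakis, Vishwanath and Hassibi [3]. Rossi [4] obtained a gap of 1 bit for $m=2$. Compton [5] showed that the greedy coupling is within $\log_2e$ bits of $H_1(\bigwedge S)$. Compton, Katz, Qi, Greenewald and Kocaoglu [6] showed that it is within about $1.22$ bits of the optimum, and about $0.53$ bits when $m=2$. For Rényi guarantees see also [7].

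The closest argument to ours is Compton's [5, Theorem 1 and Lemma 3]. It shows that $(\bigwedge S)\times\mathrm{Geom}$ is *majorized* by the greedy coupling. This gives the entropy bound, but not the aggregation asserted in Theorem 1. Majorization is weaker than aggregation, as $(\frac12,\frac12)\preceq(\frac23,\frac13)$ shows.

### What is new

- **A direct proof of Theorem 1** (Section 2), which needs none of the four stages. The estimate (1) below and the averaging over the largest bins both appear in Compton's analysis. The new step is to use them to pack the geometric pieces themselves into a single $p$. No auxiliary coupling is constructed, and the conclusion is exact aggregation.
- **The ordinary greedy coupling satisfies Theorem 3(a)** (Section 3). To my knowledge this was not known for general $m$.

Section 4 is needed only for the running time in Theorem 3(b). It keeps the outline of Li's algorithm and gives a short self-contained analysis. We do not improve the constants of [5, 6].

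## 2. Proof of the main theorem

**Proof of Theorem 1.** For each $q_i>0$, call $q_i/2,\ q_i/4,\ q_i/8,\dots$ the *pieces* of *row* $i$. Each piece equals the sum of the later pieces in its row. Only finitely many pieces exceed any given positive number, so all the pieces can be listed in one nonincreasing sequence. In this order, put each piece into any bin that still has room for it, where the bins have capacities $p_1,p_2,\dots$.

Such a bin always exists. Let the current piece have size $t$, and suppose that the pieces listed so far, including this one, come from $k$ rows. In each of these rows, the pieces still to come sum to the last piece listed from that row, which is at least $t$. Hence
$$\text{mass listed so far}\ \le\ (\text{total mass of these $k$ rows})-kt. \tag{1}$$
The right side is at most $Q_k-kt\le P_k-kt$. So the first $k$ bins together have free room at least $kt$, and one of them has room for $t$.

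Thus every piece is placed and no bin overflows. The pieces and the capacities both sum to 1, so every bin is filled exactly. ∎

**Proof of Corollary 2.** We have $q\preceq p$ for each $p\in S$. Theorem 1 gives the aggregation claim, and additivity of $H_\alpha$ gives the upper bound.

Conversely, if $w\sqsubseteq p$, the $k$ largest atoms of $w$ lie in at most $k$ bins, so $W_k\le P_k$. If this holds for all $p\in S$, then $w\preceq q$, and so $H_\alpha(w)\ge H_\alpha(q)$. ∎

**Remark.** The proof also identifies all distributions $r$ that can replace $\mathrm{Geom}$ in Theorem 1. They are exactly those satisfying Kakeya's classical condition on subsums,
$$r_j\le\sum_{l>j}r_l\quad\text{for all }j.$$
This condition is all that (1) needs. Conversely, if $\sum_{l>j}r_l<x<r_j$, then no set of atoms of $r$ has mass $x$. The statement then fails for $q=(1)$ and the distribution $p$ with atoms $x$ and $1-x$.

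The condition says that each tail sum of $r$ is at least half the preceding one, so it implies $r\preceq\mathrm{Geom}$. Hence $\mathrm{Geom}$ has the least entropy, of every order, among all such factors.

## 3. The greedy coupling satisfies the finite bound

The greedy algorithm of [3] takes $m$ finite systems of bins with the same total capacity. It repeats the following step until all bins are full.

> In each system, choose a bin with the most free room. Create an atom whose size is the smallest of these $m$ amounts of room, and place it in all $m$ chosen bins.

At each step, call one system attaining the minimum the *owner* of the atom. We use two immediate properties.

- **(G1)** The atom sizes are nonincreasing, because free room only decreases.
- **(G2)** Each atom completes the filling of a bin of its owner, and the last atom completes $m$ bins. So if there are $N$ bins of positive capacity in all, there are at most $N-m+1$ atoms.

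**Proof of Theorem 3(a).** Let $g$ be the greedy output on $S$. By construction $g\sqsubseteq p$ for all $p\in S$, and by (G2) it has at most $m(n-1)+1$ atoms. Fix $K$, at most the number of positive pieces of $q\times\mathrm{Geom}_m$. We must find at most $K$ atoms of $g$ that weigh at least as much as the $K$ largest of these pieces.

Order the pieces by decreasing size, breaking ties by row and then by position in the row. For some $a\ge0$, the first $K$ pieces consist of the complete rows $1,\dots,a$ and of $K-ma$ pieces from incomplete rows. None of the latter is last in its row, so they are also pieces of $q\times\mathrm{Geom}$.

Let $w_1\ge w_2\ge\cdots$ list the pieces of $q\times\mathrm{Geom}$ in rows $i>a$, with $w=0$ if there are none. Then the first $K$ pieces weigh at most $Q_a+W_{K-ma}$.

*Mark* the first $a$ atoms owned by each system, or all of them if it owns fewer. At most $ma$ atoms are marked; let $M$ be their total mass. Let $u_1,u_2,\dots$ be the unmarked atoms in order of creation, padded with zeros. It suffices to prove
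$$M+U_r\ \ge\ Q_a+W_r\qquad(r\ge0), \tag{2}$$
and then take $r=K-ma$.

We first show that
$$M+U_{r-1}\ \ge\ Q_{a+k}-k\,u_r\qquad(r\ge1,\ k\ge0). \tag{3}$$
If $u_r=0$, the left side is 1. Otherwise, consider the owner $p$ of $u_r$ just before $u_r$ is created. Every bin of $p$ has free room at most $u_r$. The marked atoms owned by $p$ have completed $a$ of its bins, and by (G1) each of these holds mass at least $u_r$. If $z$ of them are among the first $a+k$ bins, the mass already placed is at least
$$P_{a+k}-(a+k-z)u_r+(a-z)u_r\ =\ P_{a+k}-k\,u_r\ \ge\ Q_{a+k}-k\,u_r .$$
The mass already placed is also at most $M+U_{r-1}$. This proves (3).

We now prove (2) by induction on $r$. The base case $M\ge Q_a$ is (3) with $r=1$ and $k=0$. If $u_r\ge w_r$, the inductive step is immediate. If $u_r<w_r$, suppose that $w_1,\dots,w_r$ come from $k$ rows. These rows weigh at most $Q_{a+k}-Q_a$, so (1) and (3) give
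$$Q_a+W_r\ \le\ Q_{a+k}-k\,w_r\ \le\ Q_{a+k}-k\,u_r\ \le\ M+U_r. \qquad ∎$$

## 4. The running time

With heaps, the greedy algorithm takes $O(m^2n\log n)$ operations. To reach the bound in Theorem 3(b), we follow Li in working on one atom of $q$ at a time. The next lemma replaces his alias lemma. Its reduction step is of the kind used in inductive proofs of the Schur–Horn theorem (compare [11]).

**Lemma 4.** *Let $q_1\ge\dots\ge q_n\ge0$. Let $c_1,\dots,c_n\ge0$, not necessarily sorted, satisfy $C_k\ge Q_k$ for all $k$ and $C_n=Q_n$. Then the masses $q_i$ can be poured into bins of capacities $c_1,\dots,c_n$, filling them exactly, so that each $q_i$ uses at most two bins, and at most one if $C_i=Q_i$. This takes $O(n)$ operations.*

**Proof.** Let $j$ be the first index with $c_j\le q_1$. It exists because $C_n=Q_n\le nq_1$. Fill bin $j$ from $q_1$. We have $j=1$ exactly when $C_1=Q_1$, and then nothing is left over. Otherwise, pour the remaining $q_1-c_j$ into bin $j-1$, whose capacity exceeds $q_1$.

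Delete $q_1$ and bin $j$, and denote the remaining masses and capacities by primes.

- For $k\ge j-1$, we have $C'_k-Q'_k=C_{k+1}-Q_{k+1}$.
- For $1\le k<j-1$, both $C'_k-Q'_k$ and $C_{k+1}-Q_{k+1}$ are positive, because every capacity involved exceeds $q_1$.

So the smaller instance inherits all the inequalities and equalities, and induction applies.

The first $j-2$ capacities still exceed $q_1\ge q_2$, so the next search can start at position $\max(j-1,1)$. With a linked list, the total work is $O(n)$. ∎

**Proof of Theorem 3(b).** Sort the distributions, compute $q$, and apply Lemma 4 with $c=p$ for each $p\in S$. This takes $O(mn\log n)$ operations. Each $q_i$ now has $m$ splittings, each into at most two parts. At least one splitting is trivial, since $Q_i=\min_{p\in S}P_i$. For $i=n$, all are trivial.

For each $q_i>0$, run the greedy algorithm on its $m$ splittings. There are at most $2m-1$ parts, so (G2) gives at most $m$ atoms, found in $O(m^2)$ operations. For $i=n$ there is at most one atom. Let $g$ consist of all these atoms. It has at most $m(n-1)+1$ atoms and comes with an aggregation map to each $p\in S$.

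Since each splitting has at most two parts, each greedy atom takes at least half of what remains of $q_i$. So the first $j$ atoms weigh at least $(1-2^{-j})q_i$, and the first $m$ weigh $q_i$. Hence, for every $j$, any $j$ pieces in row $i$ of $q\times\mathrm{Geom}_m$ weigh no more than the first $j$ atoms made from $q_i$. Summing over the rows gives $q\times\mathrm{Geom}_m\preceq g$. ∎
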